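# Two short proofs of Zakharevich's theorem on the annihilator of the Lefschetz motive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zakharevich proved that, over a "convenient" field, every class in the Grothendieck ring of varieties that is killed by $\mathbb L=[\mathbb A^1]$ has the form $[X]-[Y]$, where $X\times\mathbb A^1$ and $Y\times\mathbb A^1$ have the same class but are not piecewise isomorphic. We give two independent elementary proofs. The first recovers the birational type of $X$ from the cylinder $X\times\mathbb A^1$ by one inductive formula, and shows that every representation of minimal dimension works. The second proves the theorem over every field, without resolution of singularities or weak factorization.

## 1. Introduction

### Notation

A *variety* over a field $k$ is a reduced separated $k$-scheme of finite type. Two varieties are *piecewise isomorphic* if they have finite partitions into locally closed subvarieties such that corresponding pieces are isomorphic. Let $K_0$ be the Grothendieck ring of $k$-varieties.

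Let $G_n$ be the abelian group generated by the isomorphism classes of varieties of dimension at most $n$, subject to $[W]=[W']+[W\smallsetminus W']$ for $W'\subset W$ closed. Thus $G_{-1}=0$. Piecewise isomorphic varieties of dimension at most $n$ have the same class in $G_n$. Let $B_n$ be the free abelian group on the birational classes of irreducible varieties of dimension $n$. There are homomorphisms

$$\psi_n:G_n\to K_0,\qquad t_n:G_n\to B_n,\qquad L:G_n\to G_{n+1},\qquad \ell:B_n\to B_{n+1}.$$

Here $\psi_n$ is the natural map, $t_n[W]$ is the sum of the birational classes of the $n$-dimensional components of $W$, and both $L$ and $\ell$ are given by product with $\mathbb A^1$. Clearly $t_{n+1}L=\ell t_n$.

Following [Z], the field $k$ is *convenient* if it satisfies:

**(C)** Whenever $U$ is embedded as a dense open subset in two smooth projective varieties $M,M'$ of pure dimension $n+1$, the element $[M\smallsetminus U]-[M'\smallsetminus U]$ of $G_n$ lies in $LG_{n-1}$.

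### The theorem and its known proofs

**Theorem (Zakharevich [Z, Theorem D]).** *Let $k$ be convenient, and let $\chi\in K_0$ satisfy $\mathbb L\chi=0$. Then $\chi=[X]-[Y]$, where $[X\times\mathbb A^1]=[Y\times\mathbb A^1]$ in $K_0$ but $X\times\mathbb A^1$ and $Y\times\mathbb A^1$ are not piecewise isomorphic.*

Its companion [Z, Theorem C] says that if $\mathbb L$ is a zero divisor, then some $\psi_n$ is not injective.

The proof in [Z] constructs a $K$-theory spectrum of varieties and the cofiber of multiplication by $\mathbb L$, and compares their spectral sequences. It treats $\chi\neq0$. It also chooses smooth projective representatives of birational classes, so it uses:

**(R)** Every irreducible variety is birational to a smooth projective variety.

Both (C) and (R) hold in characteristic zero; see Remark 4.

The simplest later approach I know is Burke's [Bu, §2.4], in characteristic zero. He derives the structural results of [Z] and [LL] from an involution of $\bigoplus_n G_n$ that exchanges $L$ with the natural map $G_n\to G_{n+1}$. To construct it, he first proves a graded version of Bittner's presentation [Bi], using normal crossings compactifications, embedded resolution, and weak factorization compatible with a boundary divisor. He then converts this into a second, symmetric presentation.

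### What is new

**Theorem 1.** *Assume* (C) *and* (R). *Let $0\ne\chi\in K_0$, and write $\chi=[X]-[Y]$ with $d=\max(\dim X,\dim Y)$ as small as possible. Then $[X\times\mathbb A^1]\neq[Y\times\mathbb A^1]$ in $G_{d+1}$.*

**Theorem 2.** *Let $k$ be any field and let $\chi\in K_0$ be any class. Then $\chi=[X]-[Y]$ for varieties $X,Y$ of some dimension $d$ such that $[X\times\mathbb A^1]\neq[Y\times\mathbb A^1]$ in $G_{d+1}$.*

In both theorems the two cylinders are therefore not piecewise isomorphic. If $\mathbb L\chi=0$, they have the same class in $K_0$, and their difference is a nonzero element of $\ker\psi_{d+1}$. These are the conclusions of Theorems C and D of [Z].

Theorem 1 covers the setting of the earlier proofs. Its proof replaces the spectral sequences of [Z], and the presentations and involution of [Bu], by one short lemma derived directly from (C) and (R).

Theorem 2 gives Zakharevich's statement in full, including $\chi=0$ and without (R), and removes the hypothesis on the field. Its proof uses only Galois descent and basic facts about abelian varieties. It works by adding an explicit representation of $0$ to any representation of $\chi$. Theorem 1 shows that no such addition is needed in the classical setting.

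No result of [Z] or [Bu] is used. The results of [Z] about the spectrum itself (Theorems A and B) are not needed and are not reproved.

## 2. First proof: recovering a variety from its cylinder

The idea is that a smooth projective variety $X$ is the boundary of $X\times\mathbb A^1$ in $X\times\mathbb P^1$. By (C), boundaries are well defined modulo $L$.

**Lemma 3.** *Assume* (C) *and* (R). *For every $n\geq0$ there is a homomorphism $\partial_n:G_{n+1}\to B_n$ with $\partial_nL=t_n$.*

*Proof.* Along with the $\partial_n$, we construct homomorphisms $\sigma_n:G_n\to B_n$ such that

- (a) $\sigma_n(LG_{n-1})=0$;
- (b) $\sigma_n[X]=t_n[X]$ for $X$ smooth projective of pure dimension $n$.

Put $\sigma_0=t_0$. Given $\sigma_n$, we construct $\partial_n$ and then $\sigma_{n+1}$.

Let $\dim W\le n+1$. By (R), we can choose an open $U\subset W$ with $\dim(W\smallsetminus U)\le n$ and a dense open embedding of $U$ in a smooth projective $M$ of pure dimension $n+1$. Here $M$ may be disconnected, and $U=M=\varnothing$ if $\dim W\le n$. Define

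$$\partial_n[W]=\sigma_n\big([M\smallsetminus U]-[W\smallsetminus U]\big).\tag{1}$$

*Independence of choices.* Shrinking $U$ to a dense open subset $U_1$ adds $[U\smallsetminus U_1]$ to both terms. So we may assume that two given choices have the same $U$. They then give the same value by (C) and (a).

*Additivity.* Let $W'\subset W$ be closed. Since $U$ is smooth, its irreducible components are disjoint. Shrink $U$ so that each component lies either in $W'$ or in $W\smallsetminus W'$. Then $(U,M)$ is the disjoint union of a choice for $W'$ and a choice for $W\smallsetminus W'$, and both terms in (1) add. Hence $\partial_n$ is a homomorphism on $G_{n+1}$.

*The identity $\partial_nL=t_n$.* By (R), the group $G_n$ is generated by classes $[X]$ of two kinds.

- If $X$ is smooth projective of pure dimension $n$, take $U=X\times\mathbb A^1$ and $M=X\times\mathbb P^1$. Then $\partial_nL[X]=\sigma_n[X]=t_n[X]$ by (b).
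- If $\dim X<n$, then $\partial_nL[X]=-\sigma_n[X\times\mathbb A^1]=0=t_n[X]$ by (a).

*The next step.* Put $\sigma_{n+1}=t_{n+1}-\ell\,\partial_n$. It satisfies (a), since $\sigma_{n+1}L=\ell t_n-\ell t_n=0$. It satisfies (b), since for $W$ smooth projective of pure dimension $n+1$ the choice $U=M=W$ gives $\partial_n[W]=0$. ∎

**Proof of Theorem 1.** Since $\chi\ne0$, we have $d\ge0$. If $t_d[X]=t_d[Y]$, then $X$ and $Y$ contain isomorphic open subsets whose complements have dimension less than $d$. Removing these subsets contradicts the minimality of $d$. Hence

$$\partial_d\big([X\times\mathbb A^1]-[Y\times\mathbb A^1]\big)=t_d[X]-t_d[Y]\neq0.\qquad∎$$

**Remark 4 (characteristic zero).** Here (R) is Hironaka's theorem. For completeness we recall the argument for (C) from [Z]. The difference in (C) is unchanged by shrinking $U$, so it is additive under composition of birational maps. By weak factorization [AKMW], a birational map between smooth projective varieties is a composite of blow-ups and blow-downs of smooth projective varieties along smooth centers. For a connected center $F$ of codimension $c\ge2$, the exceptional divisor is a Zariski locally trivial $\mathbb P^{c-1}$-bundle over $F$. The difference is therefore
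$$\pm\big([F\times\mathbb P^{c-1}]-[F]\big)=\pm L[F\times\mathbb P^{c-2}].$$

**Remark 5 (the Larsen–Lunts isomorphism).** The lemma also gives the group isomorphism $K_0/(\mathbb L)\cong\mathbb Z[SB]$ of [LL], reproved as [Z, Theorem E]. Here $SB$ is the set of stable birational classes.

For $\dim W\le n$, formula (1) gives $\sigma_{n+1}[W]=\ell\sigma_n[W]$. Passing to colimits gives a homomorphism
$$K_0=\varinjlim G_n\longrightarrow\varinjlim(B_n,\ell)=\mathbb Z[SB].$$
By (a) and (b), it kills $(\mathbb L)$ and sends each irreducible smooth projective $M$ to its stable birational class. Conversely, $[M]$ modulo $\mathbb L$ depends only on that class, by (C) and the congruence $[M\times\mathbb P^r]\equiv[M]$. This gives the inverse map, since by (R) such $M$ generate both groups.

## 3. Second proof: arbitrary fields

This section is independent of Section 2, and $k$ is now any field. The idea is to embed one family of tori in two vector bundles of the same rank. The two complements have the same class in $K_0$, but their components are different.

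**Lemma 6.** *There are a finite group $\Gamma$ and finite $\Gamma$-sets $S,T$ such that $\mathbb Z[S]\cong\mathbb Z[T]$ as $\Gamma$-modules, $S$ has a free orbit, and $T$ has none.*

*Proof.* For $p=2,3$, let $\Pi_p$ and $\Lambda_p$ be the sets of points and lines of the projective plane over $\mathbb F_p$. The group $\mathbb F_p^2$ of translations of the affine plane acts on both sets. The affine points form a free orbit, while every line has a nontrivial stabilizer. Put

$$\Gamma=\mathbb F_2^2\times\mathbb F_3^2,\qquad S=(\Pi_2\times\Pi_3)\sqcup(\Lambda_2\times\Lambda_3),\qquad T=(\Lambda_2\times\Pi_3)\sqcup(\Pi_2\times\Lambda_3).$$

Then $S$ has a free orbit, $T$ has none, and $|S|=|T|=182$.

Define equivariant maps $a_p:\mathbb Z[\Pi_p]\to\mathbb Z[\Lambda_p]$ and $b_p:\mathbb Z[\Lambda_p]\to\mathbb Z[\Pi_p]$ by

$$a_p(x)=\sum_{\lambda\not\ni x}\lambda,\qquad b_p(\lambda)=\sum_{y\in\Pi_p}y-p\sum_{y\in\lambda}y .$$

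There are $p^2$ lines missing $x$, and exactly $p$ of them pass through a given $y\ne x$. So $b_pa_p=p^2$. Since the ranks are equal, also $a_pb_p=p^2$. As $3^2-2\cdot2^2=1$, we get

$$\begin{pmatrix}-2b_2\otimes1&1\otimes b_3\\ 1\otimes a_3&-a_2\otimes1\end{pmatrix}\begin{pmatrix}a_2\otimes1&1\otimes b_3\\ 1\otimes a_3&2b_2\otimes1\end{pmatrix}=\begin{pmatrix}1&0\\0&1\end{pmatrix}.$$

The right-hand factor is thus an equivariant map $\mathbb Z[S]\to\mathbb Z[T]$ with a left inverse. Since the ranks are equal, it is an isomorphism. ∎

**Proposition 7.** *There are $k$-varieties $P,Q$ of the same pure dimension $e$ such that $[P]=[Q]$ in $K_0$, but*
$$t_{e+m}[P\times\mathbb A^m]\neq t_{e+m}[Q\times\mathbb A^m]\qquad\text{for every }m\ge0.$$

*Proof.* Choose an elliptic curve $E$ over $k$, for instance $y^2+y=x^3$, or $y^2=x^3-x$ in characteristic $3$. Let $\Gamma$ act on the abelian variety $A=E^\Gamma$ by permuting the factors. The action is free on the dense open subset $Z\subset A$ where all coordinates are distinct.

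For $R=S$ or $T$, let $H_R\subset\mathbb A^R$ be the union of the coordinate hyperplanes, so that $\mathbb A^R\smallsetminus H_R=\mathbb G_m^R$. Using the diagonal actions, put

$$P=(Z\times H_S)/\Gamma,\qquad Q=(Z\times H_T)/\Gamma .$$

These are quotients of quasi-projective varieties by free actions. Both have pure dimension $e=36+181=217$.

*The classes agree.* By Galois descent, $(Z\times\mathbb A^R)/\Gamma$ is a vector bundle of rank $182$ over $Z/\Gamma$. Vector bundles are Zariski locally trivial, so

$$[(Z\times H_R)/\Gamma]=\mathbb L^{182}\,[Z/\Gamma]-[(Z\times\mathbb G_m^R)/\Gamma].$$

The torus $\mathbb G_m^R$, with its $\Gamma$-action, is determined by its character module $\mathbb Z[R]$. Hence $[P]=[Q]$ by Lemma 6.

*The components differ.* Choose $s\in S$ with trivial stabilizer. Consider the open subset of $Z\times H_S$ where $x_s$ is the only vanishing coordinate. Its $\Gamma$-translates are pairwise disjoint, so it maps isomorphically onto an open subset of $P$. Thus $P\times\mathbb A^m$ has a component with a dominant rational map to $A$. It suffices to show that $Q\times\mathbb A^m$ has no such component.

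Each component of $Q\times\mathbb A^m$ is the image of $Z\times\{x_r=0\}\times\mathbb A^m$ for some $r\in T$. Choose $h\neq1$ in the stabilizer of $r$. A dominant rational map from this component to $A$ would give a dominant $h$-invariant rational map

$$f:A\times\{x_r=0\}\times\mathbb A^m\dashrightarrow A .$$

We use three standard facts [M, §§2–3]:

- a rational map from a smooth variety to an abelian variety is a morphism;
- a morphism from an affine space to an abelian variety is constant;
- a morphism of abelian varieties is a homomorphism followed by a translation.

They give $f(z,x,u)=g(z)+c$, where $g$ is an endomorphism of $A$ and $c$ is constant. Since $f$ is dominant, $g$ is surjective and so has finite kernel. Since $f$ is $h$-invariant, this kernel contains the abelian subvariety $(h-1)A$, which must therefore be zero. But $h$ permutes the factors of $A$ nontrivially, a contradiction. ∎

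**Proof of Theorem 2.** Write $\chi=[X_0]-[Y_0]$, and choose $m\ge0$ so that $d=e+m$ exceeds $\dim X_0$ and $\dim Y_0$. Put

$$X=X_0\sqcup(P\times\mathbb A^m),\qquad Y=Y_0\sqcup(Q\times\mathbb A^m).$$

By Proposition 7, we have $\chi=[X]-[Y]$ and

$$t_{d+1}[X\times\mathbb A^1]=t_{d+1}[P\times\mathbb A^{m+1}]\neq t_{d+1}[Q\times\mathbb A^{m+1}]=t_{d+1}[Y\times\mathbb A^1].\qquad∎$$

Proposition 7 also shows that $\psi_n$ is not injective for any $n\ge217$, over any field. This confirms the expectation in the introduction of [Z] that injectivity fails over every field.

## 4. Sources of the ideas

The induction in Lemma 3 is modelled on that of Larsen and Lunts [LL]. Differences of complements as in (1) appear in [Z] and in the work of Lin and Shinder [LS]. In characteristic zero the maps themselves are not new: $\partial_n$ is a form of the boundary invariant of Kontsevich and Tschinkel [KT], and in Burke's notation $\sigma_n=t_n\mathbb D$ and $\partial_n=-t_n\pi_2$. The contribution of Section 2 is that each map defines the next directly from (C) and (R), so no presentation of $G_n$ is needed.

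The first varieties with equal classes that are not piecewise isomorphic are due to Borisov [Bo] and Karzhemanov [K]. The results of [LS] give examples over every infinite field. The examples of [Bo] and [LS] have much smaller dimension than ours, but rest on special geometry of Calabi–Yau threefolds, K3 surfaces or genus one curves.

The existence of non-isomorphic $\Gamma$-sets with isomorphic integral permutation modules is classical. Scott [S] found transitive examples, and Prasad [P] used the resulting isomorphic tori. Points and lines of a finite plane are the standard example with rational coefficients, and the block matrices in Lemma 6 are the usual tensor product of matrix factorizations. Permutation modules are related to the Grothendieck ring in [LSZ]. I have not seen the construction of Proposition 7 elsewhere.
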